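\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{note}{Note}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\zo}{\{0,1\}}
\newcommand{\ML}[1]{\mathbf M[#1]}
\newcommand{\RZ}{\mbox{\rm R$^0$(lin)}}
\newcommand{\FPC}{\mbox{\rm $\mathcal F$-PC}}

\title{Ordered Formula Proofs from Indicator Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tzameret's theorem on polynomial calculus over ordered formulas (OFPC). The theorem says that OFPC polynomially simulates the fragment \RZ\ of resolution over linear equations, has polynomial-size refutations of the pigeonhole principle and the Tseitin formulas, and is strictly stronger than resolution, polynomial calculus and polynomial calculus with resolution. We translate each proof-line into the indicator polynomial of its falsifying assignments. Every sound inference then becomes an instance of one identity, so the rules of the simulated system are never examined. What remains is a lemma on multiplying sums of products and an application of the Vandermonde matrix.
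\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Algebraic proof systems become stronger when their lines may be written as formulas instead of sums of monomials. Tzameret \cite{Tza11} considered a restrictive class of formulas, in which variables are always multiplied in one fixed order. He showed that the resulting system, OFPC, can already carry out counting arguments that are hard for the polynomial calculus (PC).

His proof goes through the system \RZ\ of Raz and Tzameret \cite{RT08b}, whose lines are disjunctions of linear equations. It has four stages:
\begin{enumerate}
\item A disjunction is translated into a product of linear forms, and the rules of \RZ\ are imitated in PC \cite[Corollary 9.11]{RT08b}.
\item The PC proof is multilinearized \cite[Theorem 5.1]{RT08a}, and that construction is inspected to see that the new lines keep the required shape.
\item Each line is expanded into products of powers of special linear forms \cite[Claim 9.15]{RT08b}.
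\item The multilinearizations of these products are computed by interpolation \cite[Claim 9.16]{RT08b}.
\end{enumerate}
The upper bounds are then inherited from the \RZ\ refutations in \cite{RT08b}.

This paper uses a different translation, which removes the first three stages. A line becomes the multilinear polynomial that is $0$ where the line holds and $1$ where it fails. If the line translated by $f$ follows from those translated by $f_1$ and $f_2$, by whatever rule, then
\begin{equation}\label{eq:main}
f=f\cdot f_1+f\,(1-f_1)\cdot f_2\qquad\text{on }\zo^n .
\end{equation}
So it is enough to know how to multiply.

\subsection{Results and related works}

We prove the following, which is the main result of \cite{Tza11} (Section 5 of the arXiv version).

\begin{theorem}\label{thm:main}
For every linear order on the variables:
\begin{enumerate}
\item[(i)] Over large enough fields, OFPC polynomially simulates \RZ, using only ordered formulas of depth $3$.
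\item[(ii)] Over large enough fields, the pigeonhole principle and the Tseitin mod $p$ formulas have polynomial-size OFPC refutations.
\item[(iii)] OFPC is strictly stronger than resolution, PC and polynomial calculus with resolution (PCR).
\end{enumerate}
\end{theorem}

In our proof a field is large enough once its size exceeds a constant times the number of variables; its characteristic is irrelevant. We obtain (iii) over every field. Parts (i) and (ii) use no outside results. Part (iii) also needs a lower bound for PCR, which we quote, as \cite{Tza11} does.

\begin{note}
The paper \cite{Tza11} also observes that a different system, over unrestricted noncommutative formulas, simulates Frege. That result is independent of Theorem \ref{thm:main}. Appendix \ref{app} gives a condensed form of its proof, for which we claim no new idea.
\end{note}

\noindent\textbf{Related work.}
The ingredients of our proof have precedents. Lemma \ref{lem:linear} is a form of Ben-Or's interpolation trick (see \cite{SW01}), which also underlies \cite{RT08a,RT08b,Tza11}. Removing squares one variable at a time, as in Lemma \ref{lem:mult}, is how Forbes, Shpilka, Tzameret and Wigderson \cite{FSTW21} multilinearize read-once oblivious branching programs. Hakoniemi, Limaye and Tzameret \cite{HLT26} give short refutations of the Tseitin formulas and the functional pigeonhole principle in a static system based on such programs.

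Regarding lines as Boolean functions is standard in lower bounds \cite{Kra97}, including the one for \RZ\ in \cite{RT08b}. It is also the principle behind OBDD proofs \cite{AKV04}. Our contribution is to use this view, through \eqref{eq:main}, for the simulation by OFPC. We know of no earlier proof of Theorem \ref{thm:main} along these lines.

\section{Preliminaries}

Fix a field $\F$ and variables $x_1,\ldots,x_n$, with $n\ge1$. Every function from the cube $\zo^n$ to $\F$ is computed by exactly one multilinear polynomial. We write $\ML{f}$ for the multilinear polynomial that agrees with $f$ on the cube.

\subsection{Ordered formulas}

Fix a linear order on the variables. An arithmetic formula is \emph{ordered} if, at each product gate, no variable of the left subformula is greater than a variable of the right one. Its size is its number of nodes. (These are the syntactic ordered formulas of \cite{Tza11}.) A formula has \emph{depth $3$} if it is a sum of products of linear polynomials.

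A \emph{factor} is a polynomial $a+bx_i$ with $a,b\in\F$, and a \emph{term} is a product of factors. We use ordered formulas through the following fact.

\begin{quote}
For every order, a sum of $m$ terms with at most $k$ factors each has an ordered depth-$3$ formula of size $O(mk)$.
\end{quote}

\noindent To see this, sort the factors of each term by their variables.

\subsection{Polynomial calculus}

A PC proof \cite{CEI96} is a sequence of polynomials. Each is an initial polynomial, a Boolean axiom $x_i(1-x_i)$, or of the form $x_if$ or $af+bg$, where $f,g$ are earlier lines and $a,b\in\F$. A refutation is a proof of $1$. PCR has additional variables $\bar x_i$, and its axioms are $x_i\bar x_i$ and $x_i+\bar x_i-1$. In both systems size is the total number of monomials.

\begin{definition}[OFPC \cite{Tza11}]
An \emph{OFPC proof} is a PC proof together with an ordered formula for each line. Its size is the sum of the sizes of these formulas.
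\end{definition}

The rules act on polynomials. Thus a line may be written with any ordered formula that computes it, regardless of how it was derived.

A \emph{condition} is a predicate $D$ on the cube. Its \emph{indicator} $\chi_D$ is the multilinear polynomial that equals $0$ where $D$ holds and $1$ where $D$ fails. For a clause (on distinct variables), $\chi_D$ is the product of $1-x_i$ over its positive literals and $x_i$ over its negative literals. Up to sign this is the usual translation of the clause, and these are the initial polynomials when we refute a CNF.

\subsection{Proof systems and simulations}

A system \emph{polynomially simulates} another if it can match every refutation in the other with at most a polynomial increase in size. It is \emph{strictly stronger} if, in addition, the converse fails.

\begin{definition}[Semantic refutation]
A \emph{semantic refutation} of a CNF $K$ is a sequence of conditions ending with the identically false one. Each condition is a clause of $K$, or is implied on the cube by at most two earlier conditions.
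\end{definition}

\begin{definition}[\RZ\ \cite{RT08b}]
Lines are disjunctions of linear equations with integer coefficients. The literals $x_i$ and $\neg x_i$ are written $x_i=1$ and $x_i=0$, and the axioms are $(x_i=0)\vee(x_i=1)$. From $A\vee L_1$ and $B\vee L_2$ one may infer $A\vee B\vee(L_1\pm L_2)$. One may also add a disjunct, or delete a disjunct $0=k$ with $k\ne0$. A refutation ends with the empty disjunction.

A family of such refutations is in \RZ\ if there are constants $c,d$ such that in every line:
\begin{enumerate}
\item all coefficients of variables have absolute value at most $c$;
\item the disjuncts can be split into at most $d$ blocks, where each block is a clause or consists of equations that differ only in their constant terms.
\end{enumerate}
\end{definition}

About these rules we need only that they are sound and have at most two premises. Hence an \RZ\ refutation is a semantic refutation.

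\section{Polynomial calculus over sums of terms}

We measure a line by the number of terms needed to write its indicator. This is its tensor rank, and it does not depend on the order of the variables.

\begin{definition}[Rank]
The \emph{rank} of a multilinear polynomial is the least $r$ such that it is a sum of $r$ terms of the form $\prod_{i=1}^n(a_i+b_ix_i)$. The rank of a condition $D$ is the rank of $\chi_D$.
\end{definition}

Clauses and constants have rank at most $1$.

\begin{theorem}\label{thm:semantic}
Suppose that a CNF has a semantic refutation with $\ell$ lines, each of rank at most $r$. Then, for every order, it has a depth-$3$ OFPC refutation of size $O(\ell n^3r^6)$.
\end{theorem}

We first need the following lemma.

\begin{lemma}[Multiplication]\label{lem:mult}
Let $f$ and $g$ be multilinear, of ranks at most $r$ and $s$. Then $\ML{gf}$ has rank at most $rs$, and it has a depth-$3$ OFPC proof from $f$ of size $O(n^3r^2s^2)$.
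\end{lemma}

\begin{proof}
From a line $h$ we derive $x_ih$ and then $(a+bx_i)h$. Repeating this, we can multiply a line by any term, in two steps per factor and without increasing its number of terms.

Multiply $f$ by each of the $s$ terms of $g$, and add the results. This gives the line $gf$, written as a sum of $rs$ terms with two factors in each variable.

Write one of these terms as $T\cdot(a+bx_i)(c+dx_i)$. Derive $T\cdot x_i(1-x_i)$ by multiplying the Boolean axiom by $T$, and add $bd$ times it to the current line. Since
\[
(a+bx_i)(c+dx_i)+bd\,x_i(1-x_i)=ac+(ad+bc+bd)\,x_i,
\]
this merges the two factors into one. After $nrs$ such merges the line is a sum of $rs$ terms with one factor in each variable. It is multilinear and agrees with $gf$ on the cube, so it is $\ML{gf}$.

We used $O(n^2rs)$ lines, each a sum of at most $rs$ terms with at most $2n$ factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semantic}]
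We derive the indicators of the lines in turn; the last one is $1$. The indicator of a clause of the CNF is an initial polynomial.

Suppose that $D$ follows from $D_1$ and $D_2$, and let $f,f_1,f_2$ be their indicators. A missing premise is represented by the line $0$, which is a multiple of any axiom. At a point of the cube where $f=0$, both sides of \eqref{eq:main} vanish. Where $f=1$, at least one of $f_1,f_2$ equals $1$, and both sides equal $1$. So \eqref{eq:main} holds, and uniqueness of multilinear representations gives the polynomial identity
\[
f=\ML{f\cdot f_1}+\ML{g\cdot f_2},\qquad\text{where } g=\ML{f\,(1-f_1)} .
\]
By Lemma \ref{lem:mult}, $g$ has rank at most $r(r+1)$. The same lemma derives the two summands from $f_1$ and $f_2$ in size $O(n^3r^6)$. Add them, and write the resulting line $f$ with at most $r$ terms.
\end{proof}

\section{Simulations, upper bounds and separations}

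\subsection{The simulation of \texorpdfstring{\RZ}{R0(lin)}}

It remains to bound the rank of a block.

\begin{lemma}\label{lem:linear}
Let $L=\sum_i a_ix_i$ have integer coefficients with $\sum_i|a_i|\le W$, and let $|\F|\ge W+2$. Every condition that depends only on the integer value of $L$ has rank at most $W+1$.
\end{lemma}

\begin{proof}
For nonzero $t\in\F$, the function $t^{L(x)}$ is a single term on the cube:
\[
t^{L(x)}=\prod_{i=1}^n\bigl(1+(t^{a_i}-1)x_i\bigr).
\]
The values of $L$ lie in a set $I$ of $W+1$ consecutive integers. Choose distinct nonzero $t_0,\ldots,t_W\in\F$. The matrix $(t_j^{\,k})_{k\in I,\,0\le j\le W}$ is a Vandermonde matrix with rescaled columns, so it is invertible. Hence every function $I\to\F$ has the form $k\mapsto\sum_jc_jt_j^{\,k}$. In particular, the indicator agrees on the cube with a sum $\sum_jc_jt_j^{L(x)}$ of $W+1$ terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
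Take an \RZ\ refutation with constants $c,d$, with $\ell$ lines, and in which $n$ variables occur. Let $|\F|\ge cn+2$. Each block is a clause or a condition on one linear form, so it has rank at most $cn+1$ by Lemma \ref{lem:linear}. Since $\chi_{A\vee B}=\ML{\chi_A\chi_B}$, each line has rank at most $(cn+1)^d$ by Lemma \ref{lem:mult}. Theorem \ref{thm:semantic} gives a depth-$3$ OFPC refutation of size $O\bigl(\ell n^3(cn+1)^{6d}\bigr)$.
\end{proof}

\begin{note}
The proof works equally well when $c$ is polynomial in $n$, and for inequalities in place of equations. So, over large enough fields, depth-$3$ OFPC also simulates cutting planes with polynomially bounded coefficients.
\end{note}

\subsection{Corollaries: counting principles}

The next two corollaries prove Theorem \ref{thm:main}(ii). Because any sound inference is allowed, we can use the ordinary counting arguments.

The pigeonhole formula with $m>n$ pigeons and $n$ holes has the clauses $\bigvee_{j\le n}x_{ij}$ for $i\le m$, and $\neg x_{ij}\vee\neg x_{i'j}$ for $i\ne i'$. Its functional version has further clauses, which we do not need.

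\begin{corollary}\label{cor:php}
If $|\F|\ge n(n+1)+2$, then for every order and every $m>n$ the pigeonhole formula has a depth-$3$ OFPC refutation of size polynomial in $n$.
\end{corollary}

\begin{proof}
Use only the first $n+1$ pigeons. Each condition below is identically true when its last index is $0$, and otherwise follows as shown:
\[
\begin{array}{lll}
P_k: & \sum_{i\le k}\sum_{j\le n}x_{ij}\ge k & \text{from $P_{k-1}$ and the clause of pigeon $k$;}\\[3pt]
A_{j,k,l}: & \neg x_{kj}\vee\bigl(\sum_{i\le l}x_{ij}=0\bigr) & \text{for $l<k$, from $A_{j,k,l-1}$ and $\neg x_{kj}\vee\neg x_{lj}$;}\\[3pt]
B_{j,k}: & \sum_{i\le k}x_{ij}\le1 & \text{from $B_{j,k-1}$ and $A_{j,k,k-1}$;}\\[3pt]
H_l: & \sum_{j\le l}\sum_{i\le n+1}x_{ij}\le l & \text{from $H_{l-1}$ and $B_{l,n+1}$.}
\end{array}
\]
The conditions $P_{n+1}$ and $H_n$ contradict each other. There are $O(n^3)$ lines, each of rank at most $n(n+1)+1$ by Lemmas \ref{lem:linear} and \ref{lem:mult}. Apply Theorem \ref{thm:semantic}.
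\end{proof}

The low-degree encoding, with pigeon axioms $q_i=1-\sum_jx_{ij}$, is covered too. Indeed, Lemma \ref{lem:mult} derives from $q_i$ the pigeon clause $\prod_j(1-x_{ij})=\ML{q_i\prod_j(1-x_{ij})}$.

For the Tseitin formulas, fix constants $p\ge2$ and $\Delta$. Take a $\Delta$-regular graph with oriented edges, and integers $\sigma(v)$ with $\sum_v\sigma(v)\not\equiv0\pmod p$. Each edge $e$ has $O(1)$ variables of its own, and a linear form $y_e$ in them with coefficients in $\{0,\ldots,p-1\}$. A \emph{Tseitin mod $p$ formula} is a CNF $\bigwedge_vK_v$, where $K_v$ consists of $O(1)$ clauses in the variables of the edges at $v$ and implies
\begin{equation}\label{eq:vertex}
\sum_{e\text{ leaves }v}y_e-\sum_{e\text{ enters }v}y_e\equiv\sigma(v)\pmod p .
\end{equation}
This includes the unary encoding used in \cite{RT08b,Tza11}, with $y_e=\sum_{i<p}i\,x_{e,i}$. It also includes the \emph{Boolean} encoding, where $y_e$ is a single variable and $K_v$ is equivalent to \eqref{eq:vertex}.

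\begin{corollary}\label{cor:tseitin}
If $|\F|\ge pN+2$, then for every order a Tseitin mod $p$ formula in $N$ variables has a depth-$3$ OFPC refutation of size polynomial in $N$.
\end{corollary}

\begin{proof}
For each $v$, conjoin the clauses of $K_v$ one at a time and infer \eqref{eq:vertex}. These lines depend on $O(1)$ variables, so their indicators have $O(1)$ monomials and rank $O(1)$.

Now add up the congruences one at a time. Each partial sum is a condition on a linear form with coefficients less than $p$ in absolute value, so it has rank at most $pN+1$. The total is $0\equiv\sum_v\sigma(v)$, which is false. Apply Theorem \ref{thm:semantic}.
\end{proof}

\subsection{Separations}

The simulations in Theorem \ref{thm:main}(iii) are immediate; for PCR we use the substitution from \cite{Tza11}.

\begin{proposition}\label{prop:pcr}
Over every field and for every order, OFPC polynomially simulates resolution, PC and PCR.
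\end{proposition}

\begin{proof}
A resolution refutation is a semantic refutation with lines of rank at most $1$. In a PCR proof, substitute $1-x_i$ for $\bar x_i$. Monomials become terms, the axioms become $x_i(1-x_i)$ or $0$, and multiplication by $\bar x_i$ takes two steps. A proof of size $s$ and degree $k\ge1$ thus becomes an OFPC proof of size $O(ks)$. A step raises the degree by at most one, so $k$ exceeds the degree of the initial polynomials and axioms by at most $s$. For PC the same holds with nothing to substitute.
\end{proof}

We quote the following lower bound. It combines the degree bound of Alekhnovich and Razborov \cite{AR03}, which extends \cite{BGIP01}, with the size--degree relation of \cite{IPS99}. That relation also holds for PCR; see \cite{MN15}.

\begin{theorem}[\cite{AR03,IPS99}]\label{thm:lb}
Let $p$ be a prime different from the characteristic of $\F$. There are a constant $\Delta$ and an infinite family of $\Delta$-regular graphs whose Boolean Tseitin mod $p$ formulas require refutations of size $2^{\Omega(N)}$ in PCR over $\F$, and hence in PC and resolution. Here $N$ is the number of variables.
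\end{theorem}

For infinite $\F$, Theorem \ref{thm:main}(iii) follows from Proposition \ref{prop:pcr}, Corollary \ref{cor:tseitin} and Theorem \ref{thm:lb}. This completes the proof in the setting of \cite{Tza11}, whose separations rest on upper bounds over large fields. The next proposition extends (iii) to finite fields. It uses roots of unity, a familiar device for Tseitin formulas \cite{BGIP01,RT08a}.

\begin{proposition}
Let $\F$ be any field. Put $p=3$ if its characteristic is $2$, and $p=2$ otherwise. For every order, the Tseitin mod $p$ formulas have polynomial-size OFPC refutations over $\F$.
\end{proposition}

\begin{proof}
Let $\omega$ be a primitive $p$th root of unity and let $\E=\F(\omega)$, an extension of degree at most $2$. The matrix $(\omega^{jk})_{0\le j,k<p}$ is invertible. So, as in Lemma \ref{lem:linear}, a condition on $L$ modulo $p$ has rank at most $p$ over $\E$. The proof of Corollary \ref{cor:tseitin} therefore works over $\E$, and we are done if $\E=\F$.

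Otherwise write each line as $f'+\omega f''$, with $f',f''$ over $\F$. An axiom or initial polynomial has itself and $0$ as components, and the last line has $f'=1$. The product rule acts on the components separately. The addition rule makes each new component an $\F$-linear combination of four earlier ones. So the components, with $O(1)$ intermediate sums per line, form a PC refutation over $\F$.

Multiplication by a factor acts on $(f',f'')$ as a $2\times2$ matrix whose entries are factors over $\F$ in the same variable. Hence the components of a term with $k$ sorted factors are entries of a product of $k$ such matrices. Splitting this product in halves gives ordered formulas of size $S(k)\le4S(\lceil k/2\rceil)+3$, so $S(k)=O(k^2)$.
\end{proof}

\appendix
\section{Unrestricted noncommutative formulas}\label{app}

The system NFPC of \cite{Tza11} is PC over noncommuting variables, with lines written as noncommutative formulas. It allows multiplication by a variable on either side, and has the extra axioms $[x_i,x_j]$, where $[f,g]=fg-gf$. The system \FPC\ applies the rules of PC to formulas, and may rewrite a subformula by an axiom of commutative rings. It polynomially simulates Frege \cite[Theorem 3]{GH03}.

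\begin{theorem}[\cite{Tza11}]
Over every field, NFPC polynomially simulates \FPC, and hence Frege.
\end{theorem}

\begin{proof}
By induction on a formula $g$, NFPC derives $gh$ and $hg$ from a line $h$ in $O(|g|)$ steps, with lines of size $O(|g|+|h|)$.

Read the lines of an \FPC\ proof as noncommutative formulas. Every step is an NFPC step or leaves the polynomial unchanged, except for rewriting $fg$ as $gf$ at a node $w$ of a line $\Phi$.

For a node $u$ of a formula, consider the product gates on the path from the root to $u$. Let $a_u$ and $b_u$ be the products, in left-to-right order, of the subformulas branching off at these gates to the left and to the right, respectively. The rewriting subtracts $a_w[f,g]b_w$ from $\Phi$. The commutator obeys the Leibniz rule in each argument, so
\[
[f,g]=\sum_{u,v}a_u\,a_v\,[x_u,x_v]\,b_v\,b_u .
\]
Here $u$ and $v$ range over the variable leaves of $f$ and $g$, with labels $x_u$ and $x_v$, and the products $a_u,b_u$ and $a_v,b_v$ are taken within $f$ and $g$. Thus $a_w[f,g]b_w$ is a sum of at most $|\Phi|^2$ two-sided multiples of axioms, with multipliers of size $O(|\Phi|)$. By the first paragraph it has a proof of polynomial size.
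\end{proof}

\end{document}
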